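\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aff}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\e}{\epsilon}

\begin{document}
\title[Uniform zero-one generation laws]{Uniform zero-one generation laws for finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group of dimension $d$ over $\FF_q$, and let $X$ be a closed irreducible subvariety of $G^r$ defined over $\FF_q$. Guralnick, Liebeck, L\"ubeck and Shalev showed that if $G$ and $X$ are fixed and $q\to\infty$, then the probability that a point of $X(q)$ generates $G(q)$ tends to $0$ or $1$. We prove a law which holds at each individual $q$, and in which the rank, the characteristic and the subvariety may all vary: if $r$ and the degree of $X$ are bounded, then the probability is either $0$ or $1-O(d\log d/\sqrt q)$. This error term is best possible up to the logarithm. In particular the zero-one law holds whenever $q/(d\log d)^2\to\infty$, and we show that it can fail when $q\sim d^2$.

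The same estimate, with an absolute constant, holds for a product of any number of conjugacy classes. We also remove two hypotheses from the original theorem: the lower bound on the size of the field, and the invariance of $X$ under conjugation for Suzuki and Ree groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple algebraic group of dimension $d$ over $k=\bar\FF_p$, and let $F$ be a Steinberg endomorphism whose fixed points form a group $G(q)$ of Lie type over $\FF_q$. We allow any isogeny type, and set $G(q)^+=O^{p'}(G(q))$. This is all of $G(q)$ when $G$ is simply connected. Call a tuple $x\in G(q)^r$ \emph{generating} if the subgroup $\langle x\rangle$ generated by its entries contains $G(q)^+$. For a locally closed subvariety $X$ of $G^r$, put $X(q)=X\cap G(q)^r$, and let $P(X(q))$ be the proportion of generating tuples in $X(q)$. Irreducibility always refers to the algebraic closure. We say that $X$ \emph{generates topologically} if, for some algebraically closed field $K\supseteq k$, some point of $X(K)$ generates a Zariski dense subgroup of $G(K)$.

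The earlier results closest to ours are these.
\begin{itemize}
\item[(1)] \cite[Theorem 1]{GLLS} Fix a simply connected $G$ and an irreducible $X$. Then $P(X(q))\to1$ if and only if $X(q)$ contains a generating tuple for two values of $q$, one of which exceeds a constant depending on the rank. For Suzuki and Ree groups, $X$ is assumed to be invariant under conjugation. Theorem 2 of the same paper treats the reductions of one scheme over a number ring, outside a finite set of primes.
\item[(2)] \cite{BGG1,BGG2,Ge} For many products $X$ of conjugacy classes, including all such products in $SL_n$, it is known whether $X$ generates topologically. Together with (1), this gives results on finite groups of fixed rank.
\item[(3)] In unbounded rank, generation probabilities have been estimated for particular sets of tuples, such as all pairs \cite{KL,LS1}, pairs of given prime orders \cite{LS2}, and certain pairs with large fixed spaces \cite{GNP}.
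\end{itemize}

To our knowledge, no zero-one law for general subvarieties, or even for general conjugacy classes, has been proved in unbounded rank. Here we prove one, and determine its range of validity up to a logarithmic factor.

Suppose first that $G(q)$ is not a Suzuki or Ree group. Realize $G$ in any way as a closed subgroup of some $GL_N$ defined over $\FF_q$, with $G(q)$ its group of rational points. The map $g\mapsto(g,g^{-1})$ embeds $G^r$ in $\Aff^{2rN^2}$, and the \emph{degree} of $X$ is the degree of its closure there. Set
\[
\varepsilon=\frac{d\log d}{\sqrt q}.
\]

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $G$ be as above, and let $X$ be an irreducible subvariety of $G^r$ of dimension $s$ and degree $D$. Assume that either
\begin{itemize}
\item[{\rm (a)}] $X(q)$ contains a generating tuple, or
\item[{\rm (b)}] $X$ generates topologically.
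\end{itemize}
Then at most $cD\varepsilon q^s$ tuples in $X(q)$ are not generating. If moreover $X$ is closed and defined over $\FF_q$, and $q\ge20r^2D^{13/3}$, then
\[
P(X(q))\ge1-2cD\varepsilon .
\]
\end{theorem}

Thus, along any sequence of groups and closed irreducible $\FF_q$-subvarieties with $r,D$ bounded and $q/(d\log d)^2\to\infty$, the only possible limit points of $P(X(q))$ are $0$ and $1$. The next result shows that little room is left for improvement.

\begin{theorem}\label{sharp}
Let $n\ge3$ be odd, let $1\le j\le(n-1)/2$, and let $q=q_0^2$ for a prime power $q_0$. There is an irreducible conic $X\subset(SL_n)^3$, defined over $\FF_q$, such that
\[
P(X(q))=1-\frac{\gcd(jn,\,q_0+1)}{q_0+1}.
\]
\end{theorem}

\noindent\textbf{Remarks} (1) Take $j=(n-1)/2$ and let $q_0$ be any prime congruent to $-1$ modulo $jn$. Then $1-P(X(q))=\binom n2/(\sqrt q+1)$, while $d=n^2-1$. So the numerator $d\log d$ of $\varepsilon$ cannot be replaced by anything of smaller order than $d$.

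\noindent(2) For $h\equiv1\pmod4$, take $q_0=2^{4h+2}$, $n=2^{2h+1}+2^{h+1}+1$ and $5j=2^{2h+1}-2^{h+1}+1$. Then $q_0+1=5jn$. This gives a sequence with $q/d^2\to1$ and $P(X(q))=\frac45$.

\noindent(3) We do not know whether the logarithm is needed. It comes only from Shitov's bound \cite{Sh} on the length of a matrix algebra, and the linear bound conjectured by Paz \cite{Paz} would remove it.

\vspace{2mm}
For the Suzuki and Ree groups, we measure degrees using one fixed embedding over $\FF_p$ of each of the algebraic groups concerned.

\begin{theorem}\label{suz}
Let $G(q)$ be a Suzuki or Ree group, and let $X$ be a closed irreducible $F$-stable subvariety of $G^r$ of degree at most $D$, satisfying {\rm (a)} or {\rm (b)}. Then $P(X(q))\ge1-c(r,D)\,q^{-1/3}$, where $c(r,D)$ depends only on $r$ and $D$.
\end{theorem}

Now return to the setting of \cite[Theorem 1]{GLLS}. So $G$ is fixed and simply connected, and $F_q$ runs over the standard Steinberg endomorphisms of one type, untwisted or twisted, with Suzuki and Ree types allowed.

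\begin{corollary}\label{two}
Let $X$ be an irreducible subvariety of $G^r$, and suppose that the set $\mathcal Q$ of those $q$ for which $X$ is $F_q$-stable is infinite. The following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $P(X(q))\to1$ as $q\to\infty$ in $\mathcal Q$;
\item[{\rm (ii)}] $X(q)$ contains a generating tuple for two distinct $q\in\mathcal Q$;
\item[{\rm (iii)}] $X$ generates topologically.
\end{itemize}
\end{corollary}

Neither the condition on field size nor the invariance of $X$ is required. One value of $q$ is not enough in (ii), since $X$ might be a point.

Conjugacy classes can have very large degree, so Theorem \ref{main} is not well suited to their products. For these we remove the dependence on both $D$ and $r$.

\begin{theorem}\label{classes}
There is an absolute constant $c$ with the following property. Suppose $G(q)$ is not a Suzuki or Ree group. Let $x_1,\dots,x_r\in G(q)$, and assume that $X=x_1^G\times\dots\times x_r^G$ satisfies {\rm (a)} or {\rm (b)}. Then independent random $G(q)$-conjugates of $x_1,\dots,x_r$ form a generating tuple with probability at least $1-c\varepsilon$.
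\end{theorem}

With Gerhardt's theorem \cite{Ge}, this decides which tuples of conjugacy classes of a linear or unitary group contain a generating tuple, once $q$ exceeds a constant multiple of $n^4\log^2n$.

\begin{corollary}\label{sl}
Let $x_1,\dots,x_r$ $(r\ge2)$ be non-central elements of $S=SL_n(q)$ or $SU_n(q)$, where $n\ge3$, and let $d_i$ be the largest dimension of an eigenspace of $x_i$ on $k^n$. If $\sum d_i>n(r-1)$, or if $r=2$ and both elements have quadratic minimal polynomials, then no conjugates of $x_1,\dots,x_r$ generate $S$. Otherwise random conjugates generate $S$ with probability at least $1-cn^2\log n/\sqrt q$, where $c$ is absolute.
\end{corollary}

We keep the basic plan of \cite{GLLS}, which builds on \cite{GT}: irreducibility on a few modules excludes most subgroups, and a non-constant trace function excludes subfield subgroups. Related estimates in bounded rank occur in \cite{BGGT}. To reach the correct power of $d$, we use only modules of dimension $O(d)$, and we count reducible points with multiplicity. These modules fail to detect several infinite families of subgroups, which we exclude by showing that they have few character values. In large rank the proof depends on the classification of finite simple groups, through \cite{GT}.

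Section 2 collects results on words, point counts and subgroups. Theorems \ref{main}--\ref{suz} and Corollary \ref{two} are proved in Section 3, and the results on conjugacy classes in Section 4.

\section{Preliminary results on words, points and subgroups}

Implied constants are absolute unless stated otherwise. Write $\ell$ for the rank of $G$, $\nu$ for the number of positive roots, $\g=\Lie(G)$, and $\bar G=\Ad(G)$ for the adjoint group. Put $Q=q^{1/2}$ for Suzuki and Ree groups, and $Q=q$ otherwise, so that $|G(q)|_p=Q^\nu$. When $(G,p)$ is $(B_2,2)$, $(G_2,3)$ or $(F_4,2)$, let $\tau$ be the special isogeny whose square is the $p$-Frobenius. The letter $K$ denotes an algebraically closed extension of $k$.

A function on $G^r$ has \emph{adjoint degree} at most $e$ if it is a polynomial of degree at most $e$ in the matrix entries of $\Ad(g_1),\dots,\Ad(g_r)$. Since $\g\subseteq\mathfrak{gl}_N$, it is then the restriction of a polynomial of degree at most $2e$ on $\Aff^{2rN^2}$. A $G$-module has adjoint degree at most $e$ if its matrix coefficients do. This holds for every section of $\g^{\otimes e}$. A function \emph{vanishes to order $m$} at $y$ if it lies in the $m$th power of the maximal ideal of $y$.

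\subsection{Words}

All words are positive words, possibly empty. This loses nothing, as the algebra generated by invertible matrices contains their inverses. By \cite{Sh}, the algebra generated by any set of $u\times u$ matrices over a field is spanned by the words of length at most
\[
L(u)=2u\log_2u+4u.
\]
The first lemma is standard, apart from this bound.

\begin{lemma}\label{traces}
Let $x,y\in GL_u(K)^r$, with $\langle x\rangle$ irreducible. If $\tr w(x)=\tr w(y)$ for all words $w$ of length at most $2L(u)+1$, then $x$ and $y$ are conjugate.
\end{lemma}

\begin{proof}
Choose words $w_i$ of length at most $L(u)$ such that the $w_i(x)$ form a basis of $M_u(K)$. The $w_i(y)$ have the same Gram matrix for the trace form, so they also form a basis. Let $\sigma$ be the linear bijection sending $w_i(x)$ to $w_i(y)$. Pairing with these bases shows that $\sigma(w(x))=w(y)$ whenever $w$ has length at most $L(u)+1$. Hence $\sigma(1)=1$, and $\sigma(x_jA)=y_j\sigma(A)$ for all $j$ and all matrices $A$. So $\sigma$ is an algebra automorphism taking $x$ to $y$, and it is necessarily inner.
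\end{proof}

\begin{lemma}\label{irr}
Let $Y$ be a $G$-module of dimension $u\ge2$ and adjoint degree at most $e$. Suppose $\xi\in G(K)^r$ and $\langle\xi\rangle$ is irreducible on $Y\otimes K$. Then there is $f\in k[G^r]$ of adjoint degree at most $eu^2L(u)$, with $f(\xi)\ne0$, which vanishes to order $u-1$ at every $y\in G^r$ such that $\langle y\rangle$ is reducible on $Y$.
\end{lemma}

\begin{proof}
Choose $u^2$ words $w_i$ of length at most $L(u)$ whose values at $\xi$ form a basis of $\End(Y\otimes K)$. Let $f(y)$ be the determinant of the vectors $w_i(y)\in\End(Y)$. If $\langle y\rangle$ is reducible, these vectors lie in the stabilizer of a proper nonzero subspace, which has codimension at least $u-1$. So after a constant change of basis of $\End(Y)$, there are $u-1$ rows of the determinant which vanish at $y$.
\end{proof}

\subsection{Points}

The next lemma is a version for varieties of the Schwartz--Zippel lemma with multiplicities \cite{DKSS}.

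\begin{lemma}\label{count}
Let $X$ be a closed irreducible subvariety of an affine space, of dimension $s$ and degree $D$. Let $\Omega$ be a finite set which is the common zero set on $X$ of some polynomials of degree at most $B$.
\begin{itemize}
\item[{\rm (i)}] We have $|\Omega|\le DB^s$.
\item[{\rm (ii)}] A polynomial of degree at most $m\Delta$ whose restriction to $X$ is nonzero vanishes to order $m$ on $X$ at no more than $\Delta DB^{s-1}$ points of $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
For closed irreducible $Z\subseteq X$, let $e_y(Z)$ be the Hilbert--Samuel multiplicity of $Z$ at $y$, taken to be $0$ if $y\notin Z$. Suppose a polynomial $h$ is nonzero on $Z$ and cuts out the cycle $\sum n_iZ_i$. Then
\[
\sum n_i\deg Z_i\le\deg h\cdot\deg Z,\qquad \sum n_i\,e_y(Z_i)\ge j\,e_y(Z),
\]
the latter whenever $h|_Z$ vanishes to order $j$ at $y$. The first inequality is B\'ezout's, and the second is \cite[Theorems 14.7, 14.9]{Ma}. If $\dim Z>0$, then one of the polynomials defining $\Omega$ is nonzero on $Z$. Taking this as $h$, we obtain by induction on dimension
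\[
\sum_{y\in\Omega}e_y(Z)\le B^{\dim Z}\deg Z.
\]
This gives (i). For (ii), apply it to the components of the cycle cut out on $X$ by the given polynomial, and use the two inequalities once more.
\end{proof}

For $\Omega=X(q)$ we may take $B=q$, except for Suzuki and Ree groups. For these $F=\tau^a$, where $q=p^a$ with $a$ odd. So $F$ is the composite of $\tau$ and the $p^{(a-1)/2}$-Frobenius, and the equations $F(x)=x$ allow us to take $B=O(Q)$.

The use of Varshavsky's trace formula for these groups follows \cite{LST}.

\begin{lemma}\label{lw}
Let $G(q)$ be a Suzuki or Ree group, and let $X\subseteq G^r$ be closed, irreducible and $F$-stable, of dimension $s$ and degree at most $D$. Then $|X(q)|\ge\frac12Q^s$, provided $q$ is large enough in terms of $r$ and $D$.
\end{lemma}

\begin{proof}
The map $\tau:G^r\to G^r$ is finite and defined over $\FF_p$. By \cite[Theorem 1.2.2(b)]{Va}, the Lefschetz trace formula holds for its composite with any sufficiently high power of Frobenius, and the power required is independent of the sheaf. Taking the constant sheaf supported on $X$, we get
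\[
|X(q)|=\sum_i(-1)^i\tr(F,H^i_c(X))
\]
for $q$ large in terms of $r$. As $F^2$ is the $q$-Frobenius, the eigenvalues of $F$ on $H^i_c(X)$ have absolute value at most $Q^{i/2}$, by \cite{De}. On the line $H^{2s}_c(X)$, the map $F$ acts by its degree $Q^s$. Finally, $X$ is the zero set of polynomials whose number and degrees are bounded in terms of $r,D$, so the sum of its Betti numbers is likewise bounded, by \cite{Ka}.
\end{proof}

\subsection{Subgroups}

\begin{lemma}\label{tits}
Let $q\ge4$, and let $H\le G(q)$ be irreducible on some nontrivial irreducible $G$-module. If $Q^\nu$ divides $|H|$, then $H\ge G(q)^+$.
\end{lemma}

\begin{proof}
The group $H_1=H\cap G(q)^+$ contains a Sylow $p$-subgroup of $G(q)^+$. If it is proper, then it lies in a proper parabolic subgroup by Tits' lemma \cite[Theorem 2.6.7]{GLS}, and so $O_p(H_1)\ne1$. This normal $p$-subgroup of $H$ acts trivially on the module. But the kernel of the module is central, and has order prime to $p$.
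\end{proof}

Let $\ell_0\ge8$ be an absolute constant, to be specified in the proof of Lemma \ref{values}. Call $G$ \emph{large} if $\ell>\ell_0$, and \emph{small} otherwise. In each case we define an irreducible module $W$, and a class of \emph{admissible} subgroups of $G(K)$.

\vspace{2mm}
\noindent\textbf{Small groups.} We use the theorem of Larsen and Pink \cite[Theorem 0.5]{LP} in the following form (compare \cite[\S3]{BB}). There is $e_0\ge1$, depending only on $\ell_0$, such that if $\Gamma\le\bar G$ is finite and no nonzero function of adjoint degree at most $e_0$ vanishes on $\Gamma$, then
\begin{equation}\label{lp}
(\bar G^{F_0})'\le\Gamma\le\bar G^{F_0}
\end{equation}
for some Steinberg endomorphism $F_0$ of $\bar G$.

Call a subgroup admissible if no nonzero function of adjoint degree at most $e_0$ vanishes on it. Equivalently, it spans the same algebra of endomorphisms of $R=\bigoplus_{i=0}^{e_0}\g^{\otimes i}$ as $G$ does. Let $W$ be the composition factor of $\g$ whose highest weight is the highest root.

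\vspace{2mm}
\noindent\textbf{Large groups.} If $p=2$ and $G$ has type $B_\ell$ or $C_\ell$, let $V$ be the composition factor of $\g$ of dimension $2\ell$. Then $G$ maps bijectively onto $Sp(V)$. We call this the \emph{even symplectic case}. Otherwise let $V$ be the natural module for the simply connected cover of $G$. Put $n=\dim V$, so that $n^2\le3d$.

The $G$-module $\End(V)$ has at most two nontrivial composition factors up to isomorphism, and each is restricted or a Frobenius twist of a restricted module. Each has adjoint degree at most $2$. In the even symplectic case this is clear. In the other cases $\g$ has the same formal character as $\g_0=\mathfrak{sl}(V)$, $\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$. In a standard basis, every off-diagonal matrix unit is a multiple of a product of two root vectors of $\g_0$. So the cokernel of the multiplication map $\g_0\otimes\g_0\to\End(V)$ has only the weight zero, and the assertion follows.

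Call a subgroup admissible if it is irreducible on each composition factor of $\End(V)$ and, in the even symplectic case, fixes no nonzero quadratic form on $V$. Let $W$ be the nontrivial composition factor of $\g$ if $p$ is odd or $G$ has type $A$, and the Frobenius twist $V^{(2)}$ otherwise. It is a composition factor of $\End(V)$.

\vspace{2mm}
In all cases $W$ has dimension at most $d$ and adjoint degree at most $2$, and admissible subgroups are irreducible on it. Let $\chi$ be its character. The highest weight of $W$ is fixed by the symmetries of the Dynkin diagram that preserve root lengths. So $\chi\circ F_0=\chi^{q_0}$ whenever $F_0$ is the Frobenius map of an $\FF_{q_0}$-structure.

\begin{lemma}\label{adm}
There is an absolute constant $M\ge4$ such that the following hold.
\begin{itemize}
\item[{\rm (i)}] Dense subgroups of $G(K)$ are admissible. If $q>M$, then so is every subgroup containing $G(q)^+$.
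\item[{\rm (ii)}] Let $\xi\in G(K)^r$ generate an admissible subgroup. Then there are $m\ge1$ and $f_0\in k[G^r]$ of adjoint degree $O(md^2\log d)$, with $f_0(\xi)\ne0$, such that $f_0$ vanishes to order $m$ at every $y\in G^r$ for which $\langle y\rangle$ is not admissible.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first statement is clear. For large $G$ the second follows from Steinberg's restriction theorem \cite{St}, since $Sp_n(q)$ fixes no nonzero quadratic form. Let $G$ be small. Then $\bar G\subset\End(\g)$ has bounded degree, being a fibre of one of finitely many schemes over $\ZZ$. If $G(q)^+$ is not admissible, Lemma \ref{count}(ii) gives $|\bar G(q)^+|=O(Q^{d-1})$. The order formulae then bound $q$.

(ii) For small $G$, let $A$ be the span of $G$ in $\End(R)$. Choose words of bounded length whose values at $\xi$ form a basis of $A\otimes K$. Take $f_0$ to be their determinant with respect to a basis of $A$, and take $m=1$.

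For large $G$, apply Lemma \ref{irr} to each nontrivial composition factor of $\End(V)$. This gives at most two functions $f_i$, with orders of vanishing $m_i$ and adjoint degrees $O(m_id^2\log d)$. In the even symplectic case we add one more, with $m_i=1$. The module $Y$ of quadratic forms on $V$ has dimension $d$ and adjoint degree at most $2$. The linear map $Y\to Y^r$ with components $y_j-1$ is injective when $y=\xi$, and we take a $d\times d$ minor which is nonzero at $\xi$. Finally put $m=\prod m_i$ and $f_0=\prod f_i^{m/m_i}$.
\end{proof}

Put $\beta=q^{1/6}$ for Suzuki and Ree groups, and $\beta=d+\sqrt q$ otherwise.

\begin{lemma}\label{values}
Let $q>M$. There are a map $\Psi=(\chi',\chi):G\to k^2$, with $\chi'$ of adjoint degree at most $2$, and a finite set $\Sigma\subset k^2$ defined by polynomials of degree $O(\beta)$, such that every admissible $H\le G(q)$ satisfies either $H\ge G(q)^+$ or $\Psi(H)\subseteq\Sigma$.
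\end{lemma}

\begin{proof}
Let $H\le G(q)$ be admissible, with $H\not\ge G(q)^+$.

\vspace{1mm}
\noindent\emph{Case 1: $(G,p)$ is $(B_2,2)$, $(G_2,3)$ or $(F_4,2)$.} Let $\chi'$ be the character of the composition factor of $\g$ whose highest weight is the highest short root. Then $\chi'\circ\tau=\chi$, so $\Psi\circ\tau=\theta\circ\Psi$, where $\theta$ is the bijection $(u,v)\mapsto(v,u^p)$ of $k^2$.

The group $\Gamma=\Ad(H)$ satisfies (\ref{lp}). Up to inner automorphisms, $F=\tau^a$ and $F_0=\tau^j$ on $\bar G$, where $Q=p^{a/2}$. Lemma \ref{tits} gives $j<a$. Every point of $\Psi(H)$ is fixed by $\theta^a$ and $\theta^j$, and hence by $\theta^b$ with $b=\gcd(a,j)$.

Let $\Sigma$ be the union of the fixed sets of $\theta^b$ over all proper divisors $b$ of $a$. Each of these sets is finite, and is defined by two equations of degree at most $p^{(b+1)/2}$. Multiplying equations, we see that $\Sigma$ is defined in degree $O(p^{a/4})$, and in degree $O(p^{a/6})$ when $a$ is odd. In both cases this is $O(\beta)$.

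\vspace{1mm}
In the remaining cases take $\chi'=0$. It suffices to confine $\chi(H)$ to a set of size $O(d+\sqrt q)$ which does not depend on $H$. Consider the condition
\begin{equation}\label{sub}
\chi(H)\subseteq\FF_{q_0}\ \text{ and }\ q_0^\nu\text{ divides }|H|\text{ if }q_0\ge q,
\end{equation}
where $q_0$ is some power of $p$. If it holds, then $q_0<q$ by Lemma \ref{tits}. As $\chi(H)\subseteq\FF_q$, it follows that $\chi(H)$ lies in the union of the proper subfields of $\FF_q$, which has at most $2\sqrt q$ elements.

\vspace{1mm}
\noindent\emph{Case 2: the other small groups.} Here the map $F_0$ in (\ref{lp}) is the Frobenius map of an $\FF_{q_0}$-structure, so (\ref{sub}) holds.

\vspace{1mm}
\noindent\emph{Case 3: large groups.} Let $\mathcal G$ be $GL(V)$, $Sp(V)$ or $O(V)$, as appropriate. Let $\tilde H$ be the preimage in $[\mathcal G,\mathcal G]$ of the image of $H$ in $PGL(V)$. The finite subgroups of $\mathcal G$ which are irreducible on all composition factors of $\End(V)$ are listed in \cite[Theorem 2.11]{GT}. Parts (F) and (G) of that theorem concern groups which, modulo scalars, are almost simple with socle in a finite list. Their degrees $n$ are bounded, and we choose $\ell_0$ large enough to exclude them. Since the normalizer of $\Omega^\pm_n(q_0)$ in $Sp(V)$ fixes a quadratic form when $p=2$, the following possibilities remain.
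\begin{itemize}
\item[(B)] $\tilde H$ has a normal subgroup $J$, in its natural representation, where $J$ is $SL_n(q_0)$ or $SU_n(q_0)$ if $\mathcal G=GL(V)$, is $Sp_n(q_0)$ if $\mathcal G=Sp(V)$, and is $\Omega^\e_n(q_0)$ if $\mathcal G=O(V)$. Here $q_0$ is a power of $p$.
\item[(C)] $\tilde H$ normalizes $A_{n+1}$ or $A_{n+2}$, acting on its fully deleted permutation module.
\item[(D)] $\tilde H$ normalizes a quasisimple group of type $PSp_{2t}(3)$, $PSp_{2t}(5)$ or $PSU_t(2)$, acting on a Weil module. Here $n$ is within $1$ of $3^t/2$, $5^t/2$ or $2^t/3$ respectively.
\item[(E)] $\tilde H$ normalizes $k^*E$, where $E$ is an irreducible extraspecial group and $|E/Z(E)|=n^2$.
\end{itemize}

In (B), there is a Frobenius map $F_0$ of $\mathcal G$ over $\FF_{q_0}$ fixing $J$ pointwise. For $h\in\tilde H$ the element $h^{-1}F_0(h)$ centralizes $J$, so it is a scalar. Therefore $\chi(h)=\chi(F_0(h))=\chi(h)^{q_0}$. As $|J|_p=q_0^\nu$, condition (\ref{sub}) holds.

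Let $\psi(h)=\tr(h)\tr(h^{-1})$ be the character of $\End(V)$, a class function on $PGL(V)$. We claim that $\psi$ takes only $O(n)$ values on the union of all groups of types (C), (D) and (E).

In (C), the image of $\tilde H$ in $PGL(V)$ lies in that of the symmetric group, so $\psi(h)=i^2$ for an integer $0\le i\le n$.

In (D), for given $n$ there are boundedly many Weil modules, so boundedly many conjugacy classes of the simple group in $PGL(V)$. Its normalizer there is almost simple. By \cite[Corollary 1.2]{FG}, an almost simple group whose socle is of Lie type of rank $t'$ over $\FF_{q'}$ has at most $100(q')^{t'}$ conjugacy classes. In our situation this is $O(n)$.

In (E), coset representatives of $Z(E)$ in $E$ form a basis of $\End(V)$, which $h$ permutes up to scalars. So $\psi(h)=\sum_{g\in C}[h,g]$, where $C$ is the subgroup of $E/Z(E)$ fixed by $h$. The map $g\mapsto[h,g]$ is a homomorphism $C\to k^*$, so the sum is $0$ or $|C|$. As $n$ is a prime power, there are $O(\log n)$ possibilities. This proves the claim.

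Finally we pass from $\psi$ to $\chi$. In type $A$, the difference $\psi-\chi$ is constant. In the other types $\chi=\psi$ if $p=2$. If $p$ is odd, then $2\chi(h)=\psi(h)\pm\tr(h^2)$ and $\tr(h^2)^2=\psi(h^2)$. Thus $\chi$ takes $O(n^2)=O(d)$ values in (C), (D) and (E), as required.
\end{proof}

\section{Proof of Theorems \ref{main}--\ref{suz} and Corollary \ref{two}}

All our upper bounds come from the following statement.

\begin{propo}\label{key}
Let $q>M$, and let $X\subseteq G^r$ be irreducible and satisfy {\rm (a)} or {\rm (b)}. Then there are $m\ge1$ and $f\in k[G^r]$ of adjoint degree $O(m\beta d\log d)$, not identically zero on $X$, such that $f$ vanishes to order $m$ at every non-generating tuple in $X(q)$.
\end{propo}

\begin{proof}
Let $\xi$ be the tuple provided by (a) or (b). It generates an admissible subgroup by Lemma \ref{adm}(i). Take $f_0$ and $m$ from Lemma \ref{adm}(ii).

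Suppose first that $\chi\circ w$ is constant on $X$ for every word $w$ of length at most $2L(\dim W)+1$. By Lemma \ref{traces}, each $y\in X$ is conjugate to $\xi$ in its action on $W\otimes K$. As $\langle y\rangle$ is finite, $\xi$ cannot generate a dense subgroup, so it is a generating tuple in $X(q)$. Then each $y\in X(q)$ generates a group which is irreducible on $W$ and has order divisible by $Q^\nu$. By Lemma \ref{tits} all these tuples are generating, and we take $f=1$.

Otherwise there is a word $w$ of length $O(d\log d)$ such that $\Psi\circ w$ is non-constant on $X$. Since $X$ is irreducible, $\Psi(w(X))$ is infinite, and so is not contained in $\Sigma$. Hence one of the polynomials $g$ defining $\Sigma$ gives a function $f_1=g\circ\Psi\circ w$ which is nonzero on $X$. Its adjoint degree is $O(\beta d\log d)$. Put $f=f_0f_1^m$. This is nonzero on $X$, and has the required degree because $d=O(\beta)$.

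Let $y\in X(q)$ be non-generating. If $\langle y\rangle$ is not admissible, then $f_0$ vanishes to order $m$ at $y$. If it is admissible, then $f_1(y)=0$ by Lemma \ref{values}.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{suz}}

For Theorem \ref{main} we may replace $X$ by its closure. If $q\le M$ or $d>\sqrt q$, then $\varepsilon$ is bounded below, and the first assertion follows from Lemma \ref{count}(i). Otherwise $\beta\le2\sqrt q$. By Proposition \ref{key} and Lemma \ref{count}(ii), the number of non-generating tuples is then
\[
O(\sqrt q\,d\log d)\cdot Dq^{s-1}=O(D\varepsilon q^s).
\]

For the second assertion we may assume that $s>0$, $c\ge1$ and $D\varepsilon<1$, so that $q>d^2D^2$. Also $q\ge20r^2D^2$, and hence $q>4rdD^2\ge2(s+1)D^2$. Under this last condition, \cite[Theorem 7.1]{CM} gives
\[
\bigl||X(q)|-q^s\bigr|\le(D-1)(D-2)q^{s-1/2}+5D^{13/3}q^{s-1}.
\]
The right side is at most $\frac12q^s$, since $q\ge20D^{13/3}$. Theorem \ref{main} follows.

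For Theorem \ref{suz} we may assume that $q$ is large in terms of $r$ and $D$. Proposition \ref{key} and Lemma \ref{count}(ii), with $B=O(Q)$, bound the number of non-generating tuples by $O_{r,D}(q^{1/6}Q^{s-1})$. By Lemma \ref{lw}, their proportion is $O_{r,D}(q^{1/6-1/2})$. \qed

\subsection{Proof of Theorem \ref{sharp}}

Write $n=2a+1$, and take a basis of $k^n$ consisting of vectors $e_i$ $(i\in\ZZ/a)$ and $f_i$ $(i\in\ZZ/(a+1))$. Let $y,z$ generate $SL_2(q_0)$ on $\langle e_0,f_0\rangle$ and fix the other basis vectors. For $t\in k^*$, define $x(t)$ by
\[
e_i\mapsto u_ie_{i+1},\qquad f_i\mapsto v_if_{i+1},
\]
where $j$ of the $u_i$ equal $t$, $j$ of the $v_i$ equal $t^{-1}$, one further $v_i$ equals $-1$, and the remaining coefficients are $1$. The underlying permutation is odd, so $\det x(t)=1$. Let $X=\{(x(t),y,z):t\in k^*\}$. The non-constant entries of $x(t)^{\pm1}$ are $t$ and $t^{-1}$. So $X$ is a plane conic, and $X(q)$ corresponds to $t\in\FF_q^*$.

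Fix $t\in\FF_q^*$, and write $x=x(t)$, $u=t^j$ and $v=-t^{-j}$. Then $x^a$ acts as $u$ on the $e_i$, and $x^{a+1}$ acts as $v$ on the $f_i$. Put
\[
\gamma=u^{a+1}v^{-a}=\pm t^{jn}.
\]
We show that $(x,y,z)$ is generating if and only if $\gamma\notin\FF_{q_0}$. The theorem follows, because $\FF_q^*/\FF_{q_0}^*$ is cyclic of order $q_0+1$.

Let $x'=(u/v)x$. Then $(x')^ae_0=\gamma e_0$ and $(x')^{a+1}f_0=\gamma f_0$. In the basis $(x')^ie_0$ $(0\le i<a)$, $(x')^if_0$ $(0\le i\le a)$, the entries of $x'$ lie in $\{0,1,\gamma\}$, and the matrices of $y,z$ are unchanged. So if $\gamma\in\FF_{q_0}$, then $\langle x,y,z\rangle$ is conjugate into $k^*GL_n(q_0)$, and is not $SL_n(q)$.

Now suppose $\gamma\notin\FF_{q_0}$. Conjugation by $x^{a(a+1)}$ multiplies the parameters of the two root subgroups joining $e_0$ and $f_0$ by $\gamma^{\pm1}$. As $\FF_{q_0}+\gamma^{\pm1}\FF_{q_0}=\FF_q$, our group contains both root subgroups over $\FF_q$. Since $a$ and $a+1$ are coprime, conjugation by powers of $x$ gives all root subgroups joining some $e_i$ and some $f_{i'}$. These generate $SL_n(q)$. \qed

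\subsection{Proof of Corollary \ref{two}}

Clearly (i) implies (ii). Assume (iii). Outside the Suzuki and Ree types, embed $G$ by a representation over $\FF_p$ which is stable under graph automorphisms. Each $F_q$ then becomes the standard Frobenius map after a linear change of coordinates, and this does not affect degrees. Apply Theorem \ref{main} or \ref{suz} to the closure $\bar X$. For large $q$ it has at least $\frac12Q^s$ fixed points, where $s=\dim X$, and only $O_X(Q^{s-1})$ of these lie outside $X$, by Lemma \ref{count}(i). This gives (i).

Now assume (ii), with values $q_1<q_2$. Let $\xi\in X(K)$ be the generic point of $X$, and let $H$ be the closure of $\langle\xi\rangle$. Irreducibility on a module, and the absence of nonzero fixed vectors, are open conditions on tuples. So $H$ inherits every such property of $G(q_2)$. In particular, by \cite{St}, $H$ is irreducible on each composition factor of $\g$.

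If $H$ were finite, then each $\chi(w(\xi))$ would lie in $k$, so each $\chi\circ w$ would be constant on $X$. By Lemma \ref{traces}, $G(q_1)$ and $G(q_2)$ would then have conjugate images in $GL(W)$. But their Sylow $p$-subgroups have different orders. Hence $\dim H>0$.

Suppose $H\ne G(K)$. We adapt the Lie algebra argument of \cite[Lemma 2.5]{BGG1}, using \cite{Ho} for the composition factors of $\g$. If $H^\circ$ is a torus, replace $H$ by the normalizer of $H^\circ$. As $H$ is irreducible on $W$, the group $H^\circ$ is reductive, and it is now either non-abelian or a maximal torus. The $H$-composition factors of $\Lie(H)$ are among the $G$-composition factors of $\g$. Each of the following cases gives a contradiction.

\vspace{1mm}
(1) $(G,p)=(A_1,2)$. Here $H$ normalizes a maximal torus, so it is reducible on the $4$-dimensional module of highest weight $3$. But $SL_2(q_2)$ is irreducible on this module, since $q_2\ge4$.

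(2) $(G,p)\ne(A_1,2)$, and $\g$ has just one nontrivial composition factor. Then the number of trivial factors is less than $\ell$. So $\Lie(H)$ involves the nontrivial factor, and $\dim G/H<\ell$. But a maximal torus acts on $G/H$ with finite kernel, so it has an orbit of dimension $\ell$.

(3) $(G,p)=(G_2,3)$ or $(F_4,2)$. Here $\g$ has exactly two composition factors, of equal dimension. So $\dim H=7$ or $26$ respectively. No reductive group of rank at most $2$, respectively $4$, has this dimension.

(4) $p=2$, and $G$ has type $B_\ell$ or $C_\ell$ with $\ell\ge3$. Map $G$ onto $Sp(V)$ as in Section 2. Like $G(q_2)$, the group $H$ fixes no nonzero quadratic form on $V$, and is irreducible on the composition factors of $\End(V)$ and on the spin module. By \cite[Theorem 2.11(A)]{GT}, the only proper closed subgroup of positive dimension with the first two properties is $G_2<Sp_6$. This is reducible on the spin module.

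(5) $(G,p)=(B_2,2)$. The nontrivial factors of $\g$ have dimension $4$, so $H^\circ$ is not of type $A_1$, and therefore contains a maximal torus. Its roots all have the same length, since it is proper. Hence $H$ lies in a conjugate of $O_4\cong SL_2\wr2$ or of its image under $\tau$, and fixes a nonzero quadratic form on one of the two $4$-dimensional fundamental modules. So $G(q_2)$ also fixes such a form, which is non-degenerate by irreducibility. However, $G(q_2)$ is $Sp_4(q_2)$ with $q_2\ge4$, or ${}^2B_2(q_2)$ with $q_2\ge8$. It is simple with non-abelian Sylow $2$-subgroups, so it does not embed in $SL_2\wr2$.

\vspace{1mm}
Thus $H=G(K)$, and (iii) holds. \qed

\section{Conjugacy classes}

In this section $G(q)$ is not a Suzuki or Ree group. The following parametrization replaces the degree of $X$. The point is that its degree does not grow with the rank.

\begin{lemma}\label{param}
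For some $t$ there is a dominant morphism $\phi:\Aff^t\to G$, defined over $\FF_q$, such that the entries of $\Ad(\phi(a))^{\pm1}$ are polynomials in $a$ of absolutely bounded degree.
\end{lemma}

\begin{proof}
Let $T$ be an $F$-stable maximal torus in an $F$-stable Borel subgroup. We choose a cocharacter $\lambda$ of $\Ad(T)$, and sets of roots $S_1,\dots,S_b$, as follows. If $\ell\le8$, let $\lambda$ be the sum of the fundamental coweights, and let the $S_i$ be the singletons consisting of the simple roots. If $\ell>8$, take $b=3$ and use the standard coordinates on the root system.
\begin{itemize}
\item In type $A_{n-1}$, put $j=\lfloor n/2\rfloor$ and $\lambda=(1^j,0^{n-2j},(-1)^j)$. The sets are $\{\e_i-\e_{n+1-i}:i\le j\}$, $\{\e_{i+1}-\e_{n+1-i}:i<j\}$ and $\{\e_1-\e_{j+1}\}$.
\item In types $B_\ell$, $C_\ell$ and $D_\ell$, put $\lambda=(1^{\ell-1},0)$. The sets are $\{\e_i+\e_{i+1}:i<\ell\text{ odd}\}$, $\{\e_i+\e_{i+1}:i<\ell\text{ even}\}$ and $\{\e_1+\e_3\}$.
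\end{itemize}
In each case $\lambda$ is invariant under diagram symmetries, so it is defined over $\FF_q$. Both $b$ and $h=\max_\alpha\langle\alpha,\lambda\rangle$ are bounded. The chosen roots span the root space and pair positively with $\lambda$. For $\alpha$ in any one $S_i$, the subgroups $\langle U_\alpha,U_{-\alpha}\rangle$ commute with each other.

Let $U^\pm$ be generated by the root subgroups $U_\alpha$ with $\pm\langle\alpha,\lambda\rangle>0$. We have $\langle U_\alpha,U_{-\alpha}\rangle=(U_\alpha U_{-\alpha})^2$. So $(U^+U^-)^2$ contains the product of the images of the coroots of any one $S_i$, and hence $Z=(U^+U^-)^{2b}$ contains $T$. The set $Z$ is invariant under conjugation by the Levi subgroup $C=C_G(\lambda)$, in which the conjugates of $T$ are dense. Also $U^+ZU^-=Z$. So the closure of $Z$ contains the dense set $U^+CU^-$. Thus the multiplication map $\phi:(U^+\times U^-)^{2b}\to G$ is dominant.

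Conjugation by $\lambda^{\pm1}$ contracts $U^\pm$ to the identity, so it gives $\FF_q[U^\pm]$ a non-negative grading with degree zero part $\FF_q$. As $U^\pm$ is smooth, this ring is a polynomial ring on homogeneous generators of positive weight. In a basis of $\lambda$-eigenvectors of $\g$, the entries of $\Ad(u)^{\pm1}$ are homogeneous of weight at most $2h$, so they have degree at most $2h$ in these generators. The entries of $\Ad(\phi(a))^{\pm1}$ therefore have degree at most $8bh$.
\end{proof}

\vspace{2mm}
\noindent\textbf{Proof of Theorem \ref{classes}}

\vspace{1mm}
As before, we may assume that $q>M$ and $d\le\sqrt q$. Take $f$ and $m$ from Proposition \ref{key}, so that $f$ has adjoint degree $O(m\varepsilon q)$. Let $\mathcal C=x_1^{G(q)}\times\dots\times x_r^{G(q)}$. For $y\in\mathcal C$ define
\[
\Phi_y:\Aff^{rt}\to X,\qquad(a_1,\dots,a_r)\mapsto\bigl(y_1^{\phi(a_1)},\dots,y_r^{\phi(a_r)}\bigr).
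\]
This map is dominant, so $f\circ\Phi_y$ is a nonzero polynomial, and its degree is $O(m\varepsilon q)$ by Lemma \ref{param}. It vanishes to order $m$ at each $a\in\FF_q^{rt}$ for which $\Phi_y(a)$ is non-generating. By Lemma \ref{count}(ii), the proportion of such $a$ is $O(\varepsilon)$, for every $y$. On the other hand, for each fixed $a\in\FF_q^{rt}$, the map $y\mapsto\Phi_y(a)$ permutes $\mathcal C$. Averaging over $y$ and $a$ shows that the proportion of non-generating tuples in $\mathcal C$ is $O(\varepsilon)$. \qed

\vspace{2mm}
\noindent\textbf{Proof of Corollary \ref{sl}}

\vspace{1mm}
If $\sum d_i>n(r-1)$, then any conjugates of the $x_i$ have a common eigenvector. Two quadratic elements generate a group whose composition factors on $k^n$ have dimension at most $2$. So in both cases the group generated is reducible, and is not $S$. Gerhardt's theorem \cite[Theorem 1.1]{Ge}, also stated in the introduction of \cite{BGG2}, says that in all other cases the product of the classes of the $x_i$ in $SL_n$ generates topologically. Now apply Theorem \ref{classes}, with $d=n^2-1$. \qed

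\end{document}
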